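\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\def\xv{\boldsymbol{x}}
\def\yv{\boldsymbol{y}}
\def\zv{\boldsymbol{z}}
\def\hv{\boldsymbol{h}}
\def\vv{\boldsymbol{v}}
\def\pv{\boldsymbol{p}}
\def\rv{\boldsymbol{r}}
\def\xiv{\boldsymbol{\xi}}
\def\lv{\boldsymbol{\lambda}}
\newcommand{\defeq}{\triangleq}
\newenvironment{proof}{\begin{IEEEproof}}{\end{IEEEproof}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title{Two antennas break the exponential subpacketization barrier of coded caching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $K$-user broadcast channel with $L$ transmitting antennas and normalized cache size $\gamma$, Lampiris and Elia achieved the sum-DoF $L+K\gamma$ with subpacketization $\binom{K/L}{K\gamma/L}$, provided that $L$ divides $K$ and $K\gamma$. For fixed $L$ and $\gamma$ this is exponential in $K$. We show that for every $L\geq2$ the same DoF is achievable with subexponential subpacketization, using uncoded placement and with no divisibility condition on $L$. Over a static channel the subpacketization is $\exp(\tilde O(K^{3/4}))$ for $L=2$ and $\exp(\tilde O(K^{1/(L-1)}))$ for $L\geq3$. It is quasi-polynomial in $K$ if there are about $\log K$ antennas, or two antennas and about $\log K$ fading states. These figures include all the splitting done at the physical layer. We also prove that no one-shot linear scheme can do this: in that class the subpacketization of Lampiris and Elia is exactly optimal, and for all other parameters we determine the optimum to within a factor $K^5$.
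\end{abstract}

\section{Introduction}
\IEEEPARstart{C}{oded} caching~\cite{MN} lets one transmission serve many users who want different files, because each user can cancel from its cache what is meant for the others. With $K$ users who each store a fraction $\gamma$ of the library, a single antenna delivers a sum-DoF of $1+K\gamma$. With $L$ antennas one can deliver $L+K\gamma$~\cite{SMK,NMA}, and this is the best possible with uncoded placement and one-shot linear delivery~\cite{LBE}. We ask into how many packets a file must be split in order to reach this DoF.

\subsection{The cost of subpacketization}
The algorithm of~\cite{MN} uses $\binom{K}{K\gamma}$ packets per file. Placement delivery arrays (PDAs)~\cite{YCTC} lower the exponent at the price of one DoF. Hypergraph constructions~\cite{SZG} become subexponential by giving up a constant factor of the gain, and Ruzsa--Szemer\'edi graphs~\cite{STD} reach linear subpacketization by giving up a small power of $K$.

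\subsection{Subpacketization with multiple antennas}
Lampiris and Elia~\cite[Theorem~1]{LE} found that antennas can reduce the subpacketization with no loss of DoF. Put $t=K\gamma$. When $L|K$ and $L|t$, they give identical caches to groups of $L$ users and achieve the DoF $L+t$ with subpacketization
\begin{equation}\label{eq:LE}
\binom{K/L}{t/L}.
\end{equation}
For other parameters they use memory sharing, which loses DoF.

Later work widened the range of parameters. Cyclic caching~\cite{STS} needs only $K(t+L)$ packets when $t\leq L$. Yang et al.~\cite{YWCC} and Namboodiri et al.~\cite{NPR} described one-shot linear schemes by multiple-antenna PDAs, and~\cite{YWCC} reaches $L+t$ with at most $(t+L)\binom{K/m}{t/m}$ packets for any common divisor $m\leq L$ of $K$ and $t$. For fixed $L$ and $\gamma$, all schemes known to us that reach $L+t$ are exponential in $K$ (see the recent comparison in~\cite[Table~I]{ZCWC}), while the subexponential and linear schemes of~\cite{CSK,ZCWC} have a smaller DoF.

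Interference alignment can exceed the one-shot DoF~\cite{HND}. However, asymptotic alignment of the kind used in~\cite{HND,GJW} splits each message into a number of streams that is exponential in the number of receivers, so it only moves the splitting to the physical layer.

\subsection{Overview of results and outline}
Theorem~\ref{thm:main} achieves the DoF $L+t$, for all $L\geq2$ and all integers $1\le t\leq K-L$, with the subpacketization $S$ shown below. Here $B$ is the number of channel states over which we may code.
\begin{center}
\begin{tabular}{l|l}
Setting & $\log S$\\ \hline
Scheme of~\cite{LE}, fixed $\gamma$ & $\Theta(K/L)$\\
Static channel, $L=2$ & $\tilde O(K^{3/4})$\\
Static channel, $L\geq3$ & $\tilde O(K^{1/(L-1)})$\\
$B(L-1)\geq\log K$ & $O(\log^8K)$
\end{tabular}
\end{center}
Thus, where \eqref{eq:LE} takes a root of the subpacketization, our scheme takes a root of its exponent. Theorem~\ref{thm:oneshot} shows that this requires leaving the one-shot class, within which \eqref{eq:LE} is optimal. It also removes the divisibility conditions from \eqref{eq:LE} at a polynomial cost and with no loss of DoF.

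The scheme has two layers. The first is a single-antenna caching code that loses a small fraction of the gain but has few subfiles. It adapts the use of nearly orthogonal vectors for building induced matchings, due to Fischer et al.~\cite{FLNRRS} and refined by Goel, Kapralov and Khanna~\cite{GKK}; the link between induced matchings and caching is from~\cite{SZG,STD}. The second layer is a short alignment code that wins back the loss. It is inspired by amortized and catalytic computation~\cite{Pot,CM}, and it uses overheard equations as in~\cite{MAT} and conjugation in the spirit of asymmetric complex signaling~\cite{CJW}.

\paragraph*{Outline}
Section~\ref{sec:model} gives the model, Section~\ref{sec:scheme} the scheme, and Section~\ref{sec:results} the main results. Section~\ref{sec:concl} discusses what remains open. The Appendix treats one-shot schemes.

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, and $\bar x$ for the complex conjugate of $x$. Logarithms are natural. Constants in $O(\cdot)$ are absolute unless a parameter is said to be fixed, and $\tilde O(\cdot)$ also hides an absolute power of $\log K$.

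\section{System and channel model}\label{sec:model}
A transmitter with $L$ antennas holds a library of equal-sized files and serves $K$ single-antenna users. Before the requests and the channel are known, each user caches a fraction $\gamma=t/K$ of the library, where $t$ is an integer and $1\leq t\leq K-L$. Each user then requests one file.

The channel has $B\geq1$ states, for example subcarriers, which stay fixed during delivery. The usual static channel is $B=1$. In a channel use in state $b$, user $k$ receives
\[
y_k=(\hv_k^{(b)})^T\xv+n_k,
\]
where $\xv\in\mathbb C^L$ has power at most $P$ and $n_k$ is unit Gaussian noise. The $KLB$ channel coefficients have a joint density and are known to all nodes during delivery. Our schemes work for all requests and almost all channels, as $P\to\infty$.

A scheme has \emph{subpacketization} $S$ if each file consists of $S$ equal packets of $(1-o(1))\log_2P$ bits, so that a packet, or an XOR of packets, is carried by one QAM symbol. Longer packets are handled by repeating the scheme. Packets are never split further. If delivery takes $n$ channel uses in total over all states,\footnote{If the $B$ states must be used equally often, split each file into $B$ parts and shift the state labels cyclically from part to part. This multiplies $S$ by $B$, which does not affect our bounds for $B\le K$.} the delay is $T=n/S$ and the sum-DoF is $K(1-\gamma)/T$.

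Symbols are only ever processed by real-linear maps that do not depend on $P$, apart from power scaling. A symbol that can be computed by such a map without noise is therefore obtained, with noise, up to an error of bounded variance, and is decoded reliably as $P\to\infty$. We omit the noise from now on.

A scheme is \emph{one-shot linear} if it is given by a multiple-antenna PDA~\cite{YWCC,NPR}, which means the following. Each user caches the same $\gamma S$ packet indices of every file. Each packet that a user misses is assigned to one channel use, and a channel use carries at most one packet for each user. Finally, each packet carried is missing from the caches of at most $L$ of the users served in that channel use, so that it can be zero-forced at the unintended ones. The scheme behind \eqref{eq:LE} is of this kind.

\section{Description of the scheme}\label{sec:scheme}

\subsection{Caching and forming the XORs}
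An \emph{$(F,J)$ XOR code}, that is, a PDA, splits each file into $F$ subfiles, of which each user caches $\gamma F$. For any requests it forms $J$ XORs. The $s$th XOR has a set $\chi_s\subseteq[K]$ of recipients. It contains one missing subfile for each recipient, and this subfile is cached by all the other recipients. Every missing subfile of every user occurs once, so each user lies in exactly $(1-\gamma)F$ of the sets $\chi_s$.

We build such a code by giving each user a direction in $\mathbb R^m$. Only an upper bound on the inner products is needed, which will matter when $L=2$.

\begin{lemma}\label{lem:xor}
Let $K$ exceed a suitable absolute constant, let $C_0=1500$, and let $1/K\leq\epsilon\leq1/(C_0\log K)$. Suppose that $\vv_1,\dots,\vv_K\in\mathbb R^m$ are unit vectors with $\langle\vv_j,\vv_k\rangle\leq\epsilon$ for $j\neq k$. Then there is an $(F,J)$ XOR code with
\[
F\leq K^{6m+7},\qquad \frac JF\leq\frac{1-\gamma}{\gamma}\bigl(1+C_0(1-\gamma)\epsilon\log K\bigr).
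\]
\end{lemma}

\begin{proof}
Passing to the span of the vectors, we may assume $m\leq K$. Put
\[
R=4\sqrt{\log K},\qquad \Delta=K^{-5},\qquad \eta=3R\epsilon,\qquad \beta=(1-\gamma)\epsilon\log K,
\]
so that $2R\epsilon+2\Delta\leq\eta\leq1/R$. Let $g$ be a standard normal variable with density $\varphi$, and define $\theta,\alpha_0,\alpha_1$ by
\[
\Pr[g\geq\theta]=\gamma,\qquad \alpha_0=\Pr[g<\theta+\Delta],\qquad \alpha_1=\Pr[g\geq\theta+\eta].
\]
Since $1/K\leq\gamma\leq1-1/K$, we have $|\theta|\leq\sqrt{2\log K}\leq R/2$. Hence $\varphi$ is within a factor $e$ of $\varphi(\theta)$ on $[\theta-1/R,\theta+1/R]$. It follows that $\min\{\gamma,1-\gamma\}\geq\varphi(\theta)/(eR)$, and so
\[
\gamma-\alpha_1\leq e\eta\varphi(\theta)\leq2e^2R\eta\,\gamma(1-\gamma)\leq720\beta\gamma .
\]
As $720\beta\leq1/2$, we obtain
\begin{equation}\label{eq:alpha}
\alpha_0\leq1-\gamma+\Delta,\qquad \frac1{\alpha_1}\leq\frac{1+1440\beta}{\gamma}\leq2K.
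\end{equation}

\emph{Cells.} Give $\mathbb R^m$ the standard Gaussian measure. Let $\Omega$ be the set of $\xv$ with $\|\xv\|_\infty\leq R$ and $|\langle\vv_k,\xv\rangle|\leq R$ for all $k$. Its complement has measure at most $2(m+K)e^{-R^2/2}\leq4K^{-7}$. A grid cuts $\Omega$ into at most $\lceil2R\sqrt m/\Delta\rceil^m\leq K^{6m}$ pieces of diameter at most $\Delta$. Given an integer $n$, take from each piece as many disjoint sets of measure $1/n$ as possible, and call these \emph{good} cells. Divide what remains of $\mathbb R^m$ into \emph{bad} cells of measure $1/n$. This gives $n$ cells, of which at most $4nK^{-7}+K^{6m}$ are bad.

Let $\mathcal A$ be such a partition with $n=F\defeq K^{6m+7}$, and $\mathcal C$ one with $n=J_0\defeq\lceil F\alpha_0/\alpha_1\rceil\leq2KF$. Together they have at most $14FK^{-6}$ bad cells.

\emph{Placement.} Index the subfiles by $\mathcal A$. User $k$ caches subfile $A$ if $\langle\vv_k,\xv\rangle\geq\theta$ for all $\xv\in A$. It thus caches at most $\gamma F$ subfiles.

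\emph{Assignment.} Fix $k$. Let $\xv$ be standard Gaussian. Obtain $\yv$ from $\xv$ by replacing its component along $\vv_k$ with an independent standard normal conditioned to be at least $\theta+\eta$. For each good $A\in\mathcal A$ not cached by $k$, and each $C\in\mathcal C$, give the pair $(A,C)$ the weight $F\Pr[\xv\in A,\yv\in C]$. The weights at each $A$ sum to $1$. All these $A$ lie in the half-space $\langle\vv_k,\xv\rangle<\theta+\Delta$, and $\yv$ is independent of $\langle\vv_k,\xv\rangle$. Therefore the weights at each $C$ sum to at most
\[
F\alpha_0\Pr[\yv\in C]\leq\frac{F\alpha_0}{\alpha_1J_0}\leq1 .
\]
By Hall's theorem, user $k$ can assign these subfiles $A$ to distinct cells $C$, using only pairs of positive weight. For each good $C$, we form the XOR of the requested subfiles that the users have assigned to $C$. All other missing subfiles, at most $14FK^{-6}$ per user, are sent as XORs with one recipient.

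\emph{Decoding.} Suppose that user $k$ assigns $A$ to a good cell $C$, and that user $j\neq k$ also assigns a subfile to $C$. Since $(A,C)$ has positive weight, there are $\xv\in A$ and $\yv\in C$ with $\yv=\xv+\sigma\vv_k$ and $\sigma\geq0$. Both points lie in $\Omega$, so $\sigma\leq2R$. Also, $C$ contains a point whose inner product with $\vv_j$ is at least $\theta+\eta$. Thus for every $\xv'\in A$,
\[
\langle\vv_j,\xv'\rangle\geq\langle\vv_j,\yv\rangle-\sigma\langle\vv_j,\vv_k\rangle-\Delta\geq\theta+\eta-2R\epsilon-2\Delta\geq\theta .
\]
So user $j$ has cached $A$, as required.

Finally, fill each cache up to exactly $\gamma F$ subfiles, and drop the terms that are no longer needed. By \eqref{eq:alpha},
\[
\frac JF\leq\frac{\alpha_0}{\alpha_1}+\frac1F+14K^{-5}\leq\frac{1-\gamma}{\gamma}(1+1440\beta)+3K^{-4}.
\]
The claim follows because $\beta(1-\gamma)/\gamma\geq K^{-3}$.
\end{proof}

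The directions come from two standard constructions. The second is an affine form of the two-weight ovoid code; see~\cite{CK}.

\begin{lemma}\label{lem:vectors}
Let $0<\epsilon<1$. There are $K$ unit vectors in $\mathbb R^m$ with pairwise inner products at most $\epsilon$, where $m=\lceil4\epsilon^{-2}\log K\rceil$. If $K\leq\epsilon^{-2}$, one can take $m=O(\epsilon^{-3/2})$.
\end{lemma}

\begin{proof}
Two independent uniform vectors in $\{\pm m^{-1/2}\}^m$ have inner product above $\epsilon$ with probability at most $e^{-m\epsilon^2/2}\leq K^{-2}$. A union bound gives the first claim.

For the second, take an odd prime $q$ with $1+\epsilon^{-1/2}\leq q=O(\epsilon^{-1/2})$ and a non-square $\omega\in\mathbb F_q$. Consider the linear space of the $q^4\geq K$ functions
\[
c(x,y)=c_3(x^2-\omega y^2)+c_2x+c_1y+c_0
\]
on $\mathbb F_q^2$. A nonzero one has at most $q+1$ zeros, because its zero set is empty, a line, or a translate of a level set of the norm of $\mathbb F_{q^2}$. To $c$ associate the unit vector in $\mathbb R^{q^3}$ whose coordinate $(x,y,z)$ is
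\[
\frac{\mathbf 1[c(x,y)=z]-1/q}{\sqrt{q(q-1)}}.
\]
Two functions that agree at $n\leq q+1$ points give inner product $(n-q)/(q(q-1))\leq\epsilon$.
\end{proof}

\subsection{Multiplying by a polynomial at low amortized cost}
A \emph{program} with $\mu$ products takes an input $\zv\in\mathbb C^w$ and a parameter $\xiv\in\mathbb C^\nu$. For $j=1,\dots,\mu$ it computes the scalars
\begin{equation}\label{eq:program}
r_j=\ell_j(\zv,p_1,\dots,p_{j-1}),\qquad p_j=\xi_{i(j)}\,r_j,
\end{equation}
and then it outputs $\Theta(\zv,\pv)\in\mathbb C^w$. The maps $\ell_j$ and $\Theta$ are linear. Neither they nor the indices $i(j)\in[\nu]$ depend on $\xiv$.

A polynomial of degree $D$ in $\nu$ variables has $\binom{D+\nu}{\nu}$ coefficients. Nevertheless, a long vector can be multiplied by it with only $O(\nu D)$ products per entry.

\begin{lemma}\label{lem:program}
Let $\nu,D\geq1$ and $w=\binom{\nu D+\nu}{\nu}$. For every polynomial $f$ of degree at most $D$ in $\nu$ variables, there is a program with $\mu=6\nu Dw$ products whose output is $f(\xiv)\zv$ for all $\xiv$ and all $\zv\in\mathbb C^w$.
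\end{lemma}

\begin{proof}
Identify $\zv$ with a homogeneous polynomial of degree $\nu D$ in variables $Y_0,\dots,Y_\nu$. Let $\tilde f$ be the homogeneous polynomial of degree $D$ with $\tilde f(1,\xiv)=f(\xiv)$, and put
\[
\partial=\frac{\partial}{\partial Y_0}+\sum_{i=1}^\nu\xi_i\frac{\partial}{\partial Y_i}.
\]
The commutator of $\partial$ with multiplication by a polynomial $G$ is multiplication by $\partial G$. Also $\partial^D\tilde f=D!\,f(\xiv)$. Taking the commutator $D$ times therefore gives
\begin{equation}\label{eq:commutator}
\sum_{i=0}^D(-1)^i\binom Di\,\partial^{D-i}\bigl(\tilde f\cdot\partial^i\zv\bigr)=D!\,f(\xiv)\,\zv .
\end{equation}
Set $U_0=\zv$ and $V_0=\tilde fU_0$, and for $i=1,\dots,D$ compute
\[
U_i=\partial U_{i-1},\qquad V_i=\partial V_{i-1}+(-1)^i\binom Di\tilde fU_i .
\]
Then $V_D$ is the left side of \eqref{eq:commutator}, and we output $V_D/D!$.

Multiplication by $\tilde f$ and the partial derivatives are linear maps that do not involve $\xiv$. Products are thus needed only in the $2D$ applications of $\partial$. In each of these, we multiply by $\xi_i$ every coefficient of the $i$th partial derivative, for $i\in[\nu]$. All polynomials involved are homogeneous of degree at most $\nu D+D$, so the number of coefficients of each is at most
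\[
\binom{\nu D+D+\nu}{\nu}=w\prod_{i=1}^\nu\Bigl(1+\frac{D}{\nu D+i}\Bigr)\leq3w .
\]
This gives at most $6\nu Dw$ products. Add unused products to reach equality.
\end{proof}

\subsection{Transmitting the XORs}
We now send an XOR by writing its data into the registers of a program. Users who do not need the XOR will learn one part of it, the \emph{tag}, without that part being sent.

\begin{lemma}\label{lem:delivery}
Let $1\leq\rho\leq B(L-1)$ be an integer, and put
\begin{equation}\label{eq:params}
\nu=2\rho,\qquad D=\lceil\nu K^{1/\nu}\rceil,\qquad \delta=\frac1{1+12\nu D},\qquad w=\binom{\nu D+\nu}{\nu}.
\end{equation}
Every $(F,J)$ XOR code yields a scheme with subpacketization $S=Fw/\delta$ and delay
\begin{equation}\label{eq:delay}
T=(1-\delta)\frac JF+\delta(1-\gamma).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Interpolation.} Fix $\rho$ of the $B(L-1)$ pairs $(b,l)$ with $b\in[B]$ and $2\leq l\leq L$. Let $\lv_k\in\mathbb C^\rho$ list the corresponding ratios $h^{(b)}_{k,l}/h^{(b)}_{k,1}$, and put $\xiv_k=(\lv_k,\bar\lv_k)\in\mathbb C^\nu$. There are $\binom{D+\nu}{\nu}\geq(D/\nu)^\nu\geq K$ monomials of degree at most $D$ in $(\lv,\bar\lv)$, and they are linearly independent functions of $\lv$. Evaluate $K$ of them at $\lv_1,\dots,\lv_K$. The resulting determinant is a nonzero polynomial in the real and imaginary parts of the $\lv_k$, so it is almost surely nonzero. Hence for each $s\in[J]$ there is a polynomial $f_s$ of degree at most $D$ with
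\[
f_s(\xiv_k)=1\ \text{ for }k\in\chi_s,\qquad f_s(\xiv_k)=0\ \text{ for }k\notin\chi_s .
\]

\emph{First phase.} Let $\mu=6\nu Dw$, and split each subfile into $w+2\mu=w/\delta$ packets. Fix $s$ and take the program for $f_s$ from Lemma~\ref{lem:program}. Name the $w+2\mu$ data symbols of the $s$th XOR
\[
(\zv,\pv,\rv)\in\mathbb C^w\times\mathbb C^\mu\times\mathbb C^\mu .
\]
These symbols are arbitrary and need not satisfy \eqref{eq:program}. In $2\mu$ channel uses we give every user $k$ the values
\begin{equation}\label{eq:obs}
r_j-\ell_j(\zv,p_1,\dots,p_{j-1}),\qquad p_j-\xi_{k,i(j)}\,r_j,\qquad j\in[\mu].
\end{equation}
The first value is the same for all users and is sent from one antenna. For the second, suppose that coordinate $i(j)$ is the ratio for the pair $(b,l)$. In state $b$, send $p_j$ from antenna $1$ and $-r_j$ from antenna $l$, and let user $k$ divide by $h_{k,1}^{(b)}$. If coordinate $i(j)$ is the conjugate of that ratio, send $\bar p_j$ and $-\bar r_j$ instead, and let user $k$ divide and then conjugate.

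Define the tag of this XOR as $\Theta_s=\Theta(\zv,\pv)\in\mathbb C^w$. The kernel of the linear map $(\zv,\pv,\rv)\mapsto$~\eqref{eq:obs} consists exactly of the runs of the program with parameter $\xiv_k$. Such a run is determined by $\zv$, and its tag is $f_s(\xiv_k)\zv$. There are two cases.
\begin{itemize}
\item If $k\notin\chi_s$, the tag vanishes on the kernel. It is therefore a linear function of the values \eqref{eq:obs}, and user $k$ can compute it.
\item If $k\in\chi_s$, the tag is injective on the kernel. The values \eqref{eq:obs} and the tag together therefore determine all of $(\zv,\pv,\rv)$.
\end{itemize}

\emph{Second phase.} After the first phase has been run for every $s$, each user knows all the tags except possibly those of its own $(1-\gamma)F$ XORs. From one antenna, send the vectors
\[
\sum_{s=1}^Js^{\,i}\,\Theta_s,\qquad i=0,\dots,(1-\gamma)F-1 .
\]
Each user subtracts the tags it knows and solves a Vandermonde system for the others. It then recovers its XORs, and from these and its cache, its file.

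The total number of channel uses is $2\mu J+w(1-\gamma)F$. Dividing by $S=(w+2\mu)F$ gives \eqref{eq:delay}.
\end{proof}

\subsection{Example of the first phase}
Let $L=2$ and $B=1$, so that each user has a single ratio $\lambda$. The circle through the ratios of three given users has an equation $f(\lambda,\bar\lambda)=\lambda\bar\lambda+c_1\lambda+c_2\bar\lambda+c_0=0$. For five data symbols $z,p_1,p_2,r_1,r_2$, four channel uses give a user with ratio $\lambda$ the values
\[
o_1=r_1-z,\quad o_2=p_1-\lambda r_1,\quad o_3=r_2-p_1-c_2z,\quad o_4=p_2-\bar\lambda r_2 .
\]
The tag is
\[
p_2+c_1p_1+c_0z=o_4+\bar\lambda o_3+(\bar\lambda+c_1)(o_2+\lambda o_1)+f(\lambda,\bar\lambda)\,z .
\]
The three users on the circle know the tag at once. A user off the circle who later learns the tag finds $z$, and then $r_1,p_1,r_2,p_2$ in turn.

\section{Main results}\label{sec:results}

\begin{theorem}\label{thm:main}
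Let $L\geq2$, let $t=K\gamma$ be an integer with $1\leq t\leq K-L$, and put $\rho=\min\{B(L-1),\lceil\log K\rceil\}$. In the cache-aided MISO BC, a sum-DoF of at least $L+K\gamma$ is achievable with uncoded placement and a subpacketization $S$ that satisfies
\begin{equation}\label{eq:main}
\log S=\begin{cases}
O\bigl(K^{3/4}\log^{5/2}K\bigr),&\rho=1,\\[2pt]
O\bigl(\rho^4K^{1/\rho}\log^4K\bigr),&\rho\geq2.
\end{cases}
\end{equation}
The implied constants are absolute. In particular, $\log S=O(\log^8K)$ whenever $B(L-1)\geq\log K$.
\end{theorem}

\begin{proof}
For bounded $K$ the claim follows from Theorem~\ref{thm:oneshot} below, whose proof is independent of this one. So let $K$ be large. Take the parameters \eqref{eq:params}, for which $1/\delta=\Theta(\rho^2K^{1/(2\rho)})$, and put
\[
\epsilon=\frac{\delta}{2C_0\log K}.
\]
This $\epsilon$ is admissible in Lemma~\ref{lem:xor}. Lemmas~\ref{lem:xor}, \ref{lem:vectors} and~\ref{lem:delivery} give a scheme with
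\[
T\leq\frac{1-\gamma}{\gamma}\Bigl[(1-\delta)\Bigl(1+\frac{\delta(1-\gamma)}2\Bigr)+\delta\gamma\Bigr]\leq\frac{1-\gamma}{\gamma}\Bigl[1-\frac{\delta(1-\gamma)}2\Bigr].
\]
Its sum-DoF is therefore
\begin{equation}\label{eq:dof}
\frac{K(1-\gamma)}T\geq t+\frac{\delta\,t(1-\gamma)}2\geq t+\frac\delta4\min\{t,K-t\}.
\end{equation}
Since $w\leq(e(D+1))^\nu$, we have $\log(w/\delta)=O(\log^2K)$. Hence $\log S=O(m\log K+\log^2K)$, where $m$ is the dimension in Lemma~\ref{lem:vectors}. In general we can take
\[
m=O(\epsilon^{-2}\log K)=O(\rho^4K^{1/\rho}\log^3K).
\]
If $\rho=1$, then $\epsilon\leq\delta\leq K^{-1/2}$, so we can take $m=O(\epsilon^{-3/2})=O(K^{3/4}\log^{3/2}K)$. The scheme thus satisfies \eqref{eq:main}. By \eqref{eq:dof}, it proves the theorem when $\min\{t,K-t\}\geq4L/\delta$.

Otherwise $\min\{t,K-t\}/L<4/\delta$. Theorem~\ref{thm:oneshot} then achieves $L+t$ with $\log S\leq(5+4/\delta)\log K$, which also satisfies \eqref{eq:main}.
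\end{proof}

\subsection{Going beyond the DoF $L+K\gamma$}
The bound \eqref{eq:dof} usually leaves a large surplus, which we record for the static channel.

\begin{corollary}
Fix $L\geq2$ and $\gamma\in(0,1)$, and let $B=1$. As $K\to\infty$, the subpacketization \eqref{eq:main} suffices for a sum-DoF of
\[
K\gamma+\Omega\bigl(K^{1-\frac1{2(L-1)}}\bigr).
\]
\end{corollary}
\begin{proof}
This is \eqref{eq:dof} with $\rho=L-1$.
\end{proof}

Thus a second antenna, which adds one DoF under one-shot delivery, adds on the order of $\sqrt K$ DoF here, with subexponential subpacketization.

\subsection{Optimal subpacketization of one-shot schemes}
Let $S^*(K,t,L)$ be the least subpacketization of a one-shot linear scheme with sum-DoF $L+t$.

\begin{theorem}\label{thm:oneshot}
Let $L\geq1$ and $1\leq t\leq K-L$, and put $b=\lfloor t/L\rfloor$ and $c=\lfloor(K-t)/L\rfloor$. Then
\[
\binom{b+c}{b}\leq S^*(K,t,L)\leq K^5\binom{b+c}{b}.
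\]
If $L|K$ and $L|t$, then $S^*(K,t,L)=\binom{K/L}{t/L}$.
\end{theorem}
\begin{proof}
The two inequalities are proved in Sections~\ref{app:lower} and~\ref{app:upper}. When $L|K$ and $L|t$, the lower bound equals \eqref{eq:LE}, which is achieved in~\cite[Theorem~1]{LE}.
\end{proof}

For $L=1$ this recovers the known optimality of $\binom Kt$ among PDAs (cf.~\cite{YCTC}). For fixed $L$ and $\gamma$ it gives $\log S^*=\frac KLH(\gamma)+O(\log K)$, with $H$ the binary entropy in nats, whether or not $K$, $t$ and $L$ have common factors. So for every fixed $L\geq2$ and $\gamma$, and large $K$, Theorem~\ref{thm:main} improves on every possible one-shot linear scheme with DoF $L+t$.

\begin{example}
Let $K=1001$, $t=100$ and $L=10$. Since $K$ and $t$ are coprime, the scheme of~\cite{YWCC} uses at least $\binom{1001}{100}>10^{139}$ packets to reach the DoF $110$. Theorem~\ref{thm:oneshot} gives $10^{13}<S^*<10^{29}$.
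\end{example}

\section{Conclusions}\label{sec:concl}
For fixed $L$ and $\gamma$, the DoF $L+K\gamma$ costs exponential subpacketization under one-shot linear delivery, and user grouping has the best possible exponent. Once receivers may combine several channel uses, two antennas make the cost subexponential, and logarithmically many antennas or channel states make it quasi-polynomial.

\subsection{Why the design works}
The exponential cost is paid for the last few DoF. Giving up a fraction of about $\delta$ of the caching gain lowers the logarithm of the number of subfiles to about $\delta^{-2}$. The antennas return this fraction with $\delta\approx1/(\nu D)$, where $D$ is the degree needed to tell $K$ users apart by polynomials in their $\nu$ channel parameters. Each extra antenna or state raises $\nu$, and $D$ falls like $K^{1/\nu}$.

\subsection{Limitations and open questions}
The results are asymptotic. The constants are large, global channel knowledge and a channel that stays fixed during delivery are assumed, and noise amplification is not controlled at finite SNR. We claim no advantage at practical values of $K$. We also have no matching converse for Theorem~\ref{thm:main}. In particular, we do not know whether quasi-polynomial subpacketization is possible on a static channel with fixed $L$, or whether polynomial subpacketization is possible with fixed $L$ and $\gamma$ for any $B$. By sending the $L$ antenna signals one after another, the latter would give a single-antenna scheme with bounded delay and polynomial subpacketization. To our knowledge, the existence of such a scheme is open (cf.~\cite{SZG}).

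\section{Appendix}

\subsection{Converse for one-shot schemes}\label{app:lower}
Take a one-shot linear scheme with $S$ packet indices, $n$ channel uses and DoF $L+t$. We write $\tau$ for the set of users caching a given packet index, and $\chi$ for the set served in a given channel use. A \emph{delivery} is a pair consisting of a packet index and a user who misses it. Each delivery is assigned to one channel use, and then $|\chi\setminus\tau|\leq L$. Summing $1/|\chi|$ over all deliveries gives
\[
n\geq\sum_{\text{packet indices}}\frac{K-|\tau|}{|\tau|+L}\geq S\,\frac{K-t}{t+L},
\]
by convexity, since the mean of $|\tau|$ is $t$. This is the known bound $L+t$ on the DoF~\cite{LBE,YWCC}. Here equality holds and the convexity is strict. So for every delivery,
\begin{equation}\label{eq:tight}
|\tau|=t,\qquad|\chi|=t+L,\qquad\tau\subset\chi .
\end{equation}

Let $m=\min\{b,c\}$. We may assume $m\geq1$. Fix the set $\tau^*$ of one packet index. For a set $X$ of users, put $d(X)=|\tau^*\setminus X|$ and call $\lceil d(X)/L\rceil$ its \emph{level}. Let $x_j$ and $y_j$ be the numbers of packet indices and of channel uses at level $j$. By \eqref{eq:tight}, every delivery has $d(\chi)\leq d(\tau)\leq d(\chi)+L$. We count deliveries in two ways, for each $0\le i<m$.

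First consider deliveries to users outside $\tau^*$. A packet index at level $j$ has $K-t-d(\tau)\geq(c-j)L$ of them, and a channel use at level $j$ has $L+d(\chi)\leq(j+1)L$. The level of the channel use never exceeds that of the packet index, so
\begin{equation}\label{eq:count1}
\sum_{j=0}^i(c-j)x_j\leq\sum_{j=0}^i(j+1)y_j .
\end{equation}
Next consider deliveries to users in $\tau^*$. A channel use at level $j$ has $t-d(\chi)\geq(b-j)L$ of them, and a packet index at level $j$ has $d(\tau)\leq jL$. The level of the packet index exceeds that of the channel use by at most one, so
\begin{equation}\label{eq:count2}
\sum_{j=0}^i(b-j)y_j\leq\sum_{j=0}^i(j+1)x_{j+1}.
\end{equation}

Put $g_m=0$, and for $j=m-1,\dots,0$ define
\[
f_j=\frac{1+(c-j-1)g_{j+1}}{j+1},\qquad g_j=\frac{(b-j)f_j}{j+1}.
\]
By downward induction, both sequences are nonnegative and nonincreasing in $j$. Summation by parts therefore lets us weight \eqref{eq:count1} by $g_j$ and \eqref{eq:count2} by $f_j$:
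\begin{align*}
\sum_{j<m}g_j(c-j)x_j&\leq\sum_{j<m}g_j(j+1)y_j=\sum_{j<m}f_j(b-j)y_j\\
&\leq\sum_{j<m}f_j(j+1)x_{j+1}=\sum_{j=1}^m\bigl(1+(c-j)g_j\bigr)x_j .
\end{align*}
After cancellation, $cg_0x_0\leq x_1+\dots+x_m$. Since $x_0\geq1$, we get $S\geq1+cg_0$.

To evaluate this constant, substitute $x_j=\binom bj\binom cj$ and $y_j=\binom bj\binom c{j+1}$ in the same calculation. These numbers satisfy \eqref{eq:count1} and \eqref{eq:count2} with equality term by term. Hence
\[
1+cg_0=\sum_{j=0}^m\binom bj\binom cj=\binom{b+c}b,
\]
which proves the lower bound.

\subsection{One-shot scheme without divisibility constraints}\label{app:upper}
Put $u=K-t-L$.

\paragraph{Boundary cases}
If $t\leq L$, the one-shot linear scheme of~\cite{STS} achieves the DoF $L+t$ with $K(t+L)$ packets. If $u=0$, cache $K$ packets on the $K$ cyclic intervals of $t$ users, and serve all users in each of $L$ channel uses. If $1\leq u\leq L$, take the scheme of~\cite{STS} with $u$ in place of $t$. It has $K(t+L)$ channel uses, and each user is served in $(K-t)(t+L)$ of them. Exchange the roles of packet indices and channel uses, and complement all the sets $\tau$ and $\chi$. By \eqref{eq:tight}, this gives a one-shot scheme for $t$ with DoF $L+t$ and $K(t+L)$ packets. From now on let $t,u\geq L$.

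\paragraph{A random order}
Write $K=nL+r$ with $0\leq r<L$. Split the users into $n$ groups of size $L$, each with a fixed cyclic order, and a remainder $\mathcal R$ of size $r$. List the groups in uniformly random order, and list each group cyclically from an independent uniform starting point. Let $X_x$ be the set of the first $x$ users in this list. The position $\pi(k)$ of a user $k\notin\mathcal R$ is uniform on $[nL]$. Intervals below are intervals of integers.

\begin{lemma}\label{lem:couple}
Let $k\notin\mathcal R$ and $0\leq x\leq nL-L$. Let $I\subseteq(x,nL]$ and $I'\subseteq[1,x+L]$ each have at least $L$ elements. Then $X_x$ conditioned on $\pi(k)\in I$, and $X_{x+L}$ conditioned on $\pi(k)\in I'$, can be coupled so that the first set is contained in the second.
\end{lemma}
\begin{proof}
Write $x=aL+s$ with $0\leq s<L$. Let $Y$ be the set of the first $x$ users in a random list of the groups other than the group $\mathcal G$ of $k$. Given any value $\pi(k)>(a+1)L$, the set $X_x$ has the law of $Y$. Given any value $\pi(k)\leq(a+1)L$, the set $X_{x+L}$ has the law of $Y\cup\mathcal G$.

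Call $i\in I$ special if $i\leq(a+1)L$, and $i'\in I'$ special if $i'>(a+1)L$. The special positions form fractions at most $(L-s)/L$ of $I$ and $s/L$ of $I'$. So uniform positions $i\in I$ and $i'\in I'$ can be coupled so that they are never both special. If neither is special, use $Y\subset Y\cup\mathcal G$. If one is special, condition a single list on $k$ having that position, and use $X_x\subset X_{x+L}$. By the previous paragraph, both sets have the required laws in each case.
\end{proof}

\paragraph{Caching sets and served sets}
Using coins independent of the list, define random sets of sizes $t$ and $t+L$ by
\[
\tau=\begin{cases}X_t&\text{with prob. }\frac{K-t}K,\\ \mathcal R\cup X_{t-r}&\text{with prob. }\frac tK,\end{cases}
\qquad
\chi=\begin{cases}X_{t+L}&\text{with prob. }\frac uK,\\ \mathcal R\cup X_{t+L-r}&\text{with prob. }\frac{t+L}K.\end{cases}
\]
We claim that every user $k$ has $\Pr[k\notin\tau]=(K-t)/K$ and $\Pr[k\in\chi]=(t+L)/K$, and that $\tau$ given $k\notin\tau$ can be coupled inside $\chi$ given $k\in\chi$.

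For $k\in\mathcal R$ this is clear, since $X_t\subseteq X_{t+L-r}$. For $k\notin\mathcal R$, split each of the two events into three parts:
\[
\begin{array}{ll|ll|c}
\tau&\pi(k)&\chi&\pi(k)&\text{share}\\ \hline
X_t&(t+L-r,\,nL]&X_{t+L}&[1,\,t+L]&u/(nL)\\
X_t&(t,\,t+L-r]&\mathcal R\cup X_{t+L-r}&(t,\,t+L-r]&(L-r)/(nL)\\
\mathcal R\cup X_{t-r}&(t-r,\,nL]&\mathcal R\cup X_{t+L-r}&[1,\,t]&t/(nL)
\end{array}
\]
In each row, the event on the left has probability $(K-t)/K$ times the share, and the event on the right has probability $(t+L)/K$ times the share. The shares sum to $1$. In the second row, use one list for both sets. In the first and third rows apply Lemma~\ref{lem:couple}; the intervals have lengths $u$, $t+L$, $K-t$ and $t$, all at least $L$. This proves the claim.

\paragraph{Integrality}
For $x=aL+s$, the set $X_x$ is uniform on $\binom na$ sets if $s=0$, and on $L(n-a)\binom na$ sets if $0<s<L$. The four values of $x$ used above have $b-1\leq a\leq b+1$, and $t,u\geq L$ gives $1\leq b\leq n-2$. All these counts therefore divide
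\[
\Lambda=\frac{L\,n!}{(b-1)!\,(n-b-2)!}=L\,n\,b\,(n-b-1)\binom{n-1}b\leq K^3\binom{b+c}b,
\]
where we used $n\leq b+c+1$. So we can choose $S=K(t+L)\Lambda$ packet indices whose caching sets have exactly the law of $\tau$, and $K(K-t)\Lambda$ channel uses whose served sets have exactly the law of $\chi$.

Each user $k$ then caches $\gamma S$ packets, misses $(K-t)(t+L)\Lambda$ packets, and belongs to that same number of served sets. The coupling is a fractional perfect matching between these packets and channel uses, supported on pairs with $\tau\subset\chi$. By Hall's theorem there is a perfect matching on such pairs, and we assign the deliveries of user $k$ accordingly. Every channel use serves $t+L$ users, and every packet it carries is missing at exactly $L$ of them. This is a one-shot linear scheme with DoF $L+t$ and $S\leq K^5\binom{b+c}b$.

\end{document}
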